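\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\I{\mathbf i}
\def\Gr{\operatorname{Gr}}\def\Grtnn{\Gr_{\ge0}}\def\Grtp{\Gr_{>0}}
\def\Sh{\operatorname{Sh}}\def\Meas{\operatorname{Meas}}\def\Crit{\operatorname{Crit}}
\def\rk{\operatorname{rk}}\def\alt{\operatorname{alt}}\def\diag{\operatorname{diag}}
\def\Span{\operatorname{Span}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\A{\mathcal A}\def\T{\mathcal T}\def\X{\mathcal X}
\def\la{\lambda}\def\<{\langle}\def\>{\rangle}
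\def\conn{\mathrm{conn}}\def\fd{f^{\downarrow}}

\begin{document}
\title{Shift maps for the totally nonnegative Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15. Secondary: 15B48, 82B20, 05E99.}
\keywords{Shift map, T-duality, critical varieties, hypersimplex, amplituhedron, Ising model, electrical networks}

\begin{abstract}
We construct shift maps $\Gr(k,n)\dashrightarrow\Gr(k-1,n)$ of the kind conjectured by Galashin. They are given by a rational formula involving an auxiliary $(k-1)$-plane, preserve total nonnegativity, and send each loopless positroid cell to its T-dual. One choice of the auxiliary plane gives a continuous map that restricts to a homeomorphism of totally nonnegative critical varieties. Another gives a homeomorphism, defined on all connected positroid cells, that realizes the T-duality between the hypersimplex and the $m=2$ amplituhedron and takes Ising networks to electrical networks. The shift by $2$ relating the two $m=4$ amplituhedra is a composition of two of our maps.
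\end{abstract}
\maketitle

\section*{Introduction}
The totally nonnegative Grassmannian $\Grtnn(k,n)$ of~\cite{Lus,Pos} is a union of positroid cells $\Pi_f^{>0}$ labeled by affine permutations $f$. The operation $f\mapsto\fd$, where $\fd(p):=f(p-1)$, is called the \emph{shift by $1$} or \emph{T-duality}. It has appeared in several seemingly unrelated places. It matches the cells of the space of planar Ising networks~\cite{GP} with those of the space of electrical networks~\cite{Lam}. It matches tilings of the hypersimplex with tilings of the $m=2$ amplituhedron~\cite{LPW,PSBW}. Applied twice, it relates BCFW cells in momentum space to BCFW cells in momentum-twistor space~\cite{ABCGPT}.

Galashin~\cite{crit,tnn} conjectured that these correspondences come from a map between the Grassmannians themselves. As evidence, he proved in~\cite{tnn} that the totally nonnegative critical variety $\Crit_{k,n}^{\ge0}$ is independent of $k$ as a stratified space. The conjecture is informal. In~\cite{talk}, it asks for a partial map $\Grtnn(k,n)\dashrightarrow\Grtnn(k-1,n)$ with five properties:
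\begin{enumerate}
\item[(a)] the cell $\Pi_f^{>0}$ is sent to $\Pi_{\fd}^{>0}$;
\item[(b)] critical cells are sent to critical cells;
\item[(c)] the map accounts for $m=2$ T-duality;
\item[(d)] it agrees with the correspondence between $m=4$ BCFW tilings;
\item[(e)] it identifies the Ising and electrical spaces, cell by cell.
\end{enumerate}

The shift is well understood for plabic graphs~\cite{PSBW}; see~\cite[Section~8]{crit} for a weighted version. For subspaces, there is a classical candidate: view a point of $\Gr(k,n)$ as a polygon in $\R\mathbb P^{k-1}$ and intersect its sides with a hyperplane~\cite{LPW,AGGR}. This produces the right rank conditions but in general destroys total nonnegativity. For the shift by $2$, positivity was established by Galashin~\cite{ori1,ori2}, who showed that the \emph{magic projector} $Q_\la$ of~\cite{ABCGPT} preserves it and relates the two BCFW tilings.

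In this paper, we construct a positivity-preserving shift by $1$. The idea is to let the hyperplane move along the polygon, in a way governed by a second subspace $W\in\Grtnn(k-1,n)$. The shift then becomes one component of a birational map on pairs of subspaces, whose square is the cyclic rotation. We obtain versions of all of (a)--(e) from this one formula.

Two limitations should be kept in mind. Properties (b) and (e) use different choices of $W$. Also, the homeomorphism in (e) is constructed on the union of the cells with connected matroid; on the whole Ising space, we obtain a continuous cell-preserving map which we do not prove to be bijective.

\section{Main results}\label{sec:main}
Fix $2\le k\le n-1$. We represent $X\in\Gr(m,n)$ by a real $m\times n$ matrix $x$ with row span $X$, and extend its columns $x_1,\dots,x_n$ to a sequence by $x_{j+n}=(-1)^{m-1}x_j$. The maximal minors of $x$ are denoted $\Delta_I(x)$. Further background is collected in Section~\ref{sec:back}.

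\begin{definition}\label{dfn:R}
For a pair $(X,W)\in\Gr(k,n)\times\Gr(k-1,n)$, let
\begin{equation}\label{eq:Bg}
B_j:=\frac12\sum_{i=j-n+1}^{j}x_iw_i^T,\qquad
g_j:=2^{1-k}\sum_{J\not\ni j}\Delta_{J\cup\{j\}}(x)\,\Delta_J(w),
\end{equation}
where $g_{j+n}=g_j$. The pair is \emph{nondegenerate} if all $g_j$ are nonzero, and \emph{balanced} if in addition they are all equal. For a nondegenerate pair, define $x'_j\in\R^k$ and $y_j\in\R^{k-1}$ by
\begin{equation}\label{eq:R}
x'_j\cdot v=\det(B_{j-1}\,|\,v)\quad\text{for all $v\in\R^k$},\qquad
B_{j-1}\,y_j=\frac{x_{j-1}}{g_{j-1}}-\frac{x_j}{g_j}.
\end{equation}
Let $X'$ and $Y$ be the row spans of $x'$ and $y$. We set $R(X,W):=(X',Y)$ and call $\Sh_W(X):=Y$ the \emph{shift of $X$ with respect to $W$}.
\end{definition}

\begin{theorem}\label{thm:R}
Let $(X,W)\in\Pi_f^{>0}\times\Pi_{f'}^{>0}$ be a nondegenerate pair. Then $R(X,W)=(X',Y)$ is a balanced pair, and
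\[
Y\in\Pi_{\fd}^{>0}\subseteq\Grtnn(k-1,n),\qquad X'\in\Pi_{f'+1}^{>0}\subseteq\Grtnn(k,n).
\]
On the space of totally nonnegative balanced pairs, $R$ is a homeomorphism whose square is the rotation $(x_j,w_j)\mapsto(x_{j-1},w_{j-1})$.
\end{theorem}

Let $\Grtnn^{\rm ll}$ and $\Grtnn^{\rm cl}$ denote the loopless and the coloopless parts of $\Grtnn$. The cells $\Pi_f^{>0}$ and $\Pi_{\fd}^{>0}$ usually have different dimensions. Once Euclidean factors are added to correct this, T-duality becomes an isomorphism of stratified spaces.

\begin{corollary}\label{cor:stable}
For every $W\in\Grtp(k-1,n)$, the rational map $\Sh_W$ is defined on all of $\Grtnn^{\rm ll}(k,n)$ and sends $\Pi_f^{>0}$ into $\Pi_{\fd}^{>0}$. If $W$ is cyclically symmetric then $\Sh_W$ commutes with rotation. Moreover, $R$ induces a birational homeomorphism
\[
\Grtnn^{\rm ll}(k,n)\times\R_{>0}^{(k-2)(n-k)}\xrightarrow{\ \sim\ }\Grtnn^{\rm cl}(k-1,n)\times\R_{>0}^{(k-1)(n-k-1)}
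\]
taking the stratum labeled by $f$ onto the stratum labeled by $\fd$.
\end{corollary}

\begin{example}
For $k=2$, we find $y_j=\det(x_{j-1}|x_j)/(g_{j-1}g_j)$.
\end{example}

Next, consider the critical cell $\Crit_f^{>0}$, whose points $\Meas_f(\theta)$ are parameterized by tuples of angles $\theta$. Giving the boundary edges their critical weights as well rescales the columns, and yields the points $\widehat\Meas_f(\theta)$ of the \emph{dual} critical cell~\cite{crit}. Dual cells are the natural target here: a shift never has coloops, while $\Crit_{k-1,n}^{\ge0}$ contains points with coloops when $k\ge3$. We call $\theta$ \emph{generic} if its entries are distinct modulo $\pi$, and \emph{increasing} if $\theta_1<\dots<\theta_n<\theta_1+\pi$.

\begin{theorem}\label{thm:crit}\leavevmode
\begin{enumerate}
\item[(i)] For each loopless $f$ and generic $f$-admissible $\theta$, there is an explicit $W=W_f(\theta)$ such that $\Sh_W(\Meas_f(\theta))=\widehat\Meas_{\fd}(\theta)$. It is totally positive when $\theta$ is increasing.
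\item[(ii)] There is a continuous map $S:\Grtnn^{\rm ll}(k,n)\to\Grtnn^{\rm cl}(k-1,n)$ of the form $S(X)=\Sh_{W(X)}(X)$, with $W(X)\in\Grtnn(k-1,n)$, which sends $\Pi_f^{>0}$ into $\Pi_{\fd}^{>0}$ for all loopless $f$ and restricts to a homeomorphism $\Crit_{k,n}^{\ge0}\xrightarrow{\sim}\widehat\Crit{}_{k-1,n}^{\ge0}$.
\end{enumerate}
\end{theorem}

We now turn to amplituhedra. Let $\Delta_{k,n}^\circ:=\{\alpha\in(0,1)^n\mid\sum_j\alpha_j=k\}$ be the open hypersimplex. Write $\I=\sqrt{-1}$ and $\<a,b\>:=\Im(\bar ab)$. To $\alpha\in\Delta_{k,n}^\circ$ we associate unit complex numbers $\nu_j$, defined up to a common rotation by $\nu_{j+1}=e^{\I\pi\alpha_j}\nu_j$. Thus $\nu_{j+n}=(-1)^k\nu_j$. Up to rescaling columns, the planes $\Span(\Re\nu,\Im\nu)\subseteq\R^n$ are the ones appearing in the sign-flip description of the $m=2$ amplituhedron~\cite{PSBW}. Let
\[
\A:=\Big\{(Y,\alpha)\in\Grtnn(k-1,n)\times\Delta_{k,n}^\circ\ \Big|\ \sum_{j=1}^n\nu_jy_j=0\Big\},
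\]
and let $\A_f\subseteq\A$ be the subset where $Y\in\Pi_{\fd}^{>0}$. The magic projector $Q=Q_\alpha$ acts on sequences with $c_{j+n}=(-1)^kc_j$ by
\begin{equation}\label{eq:Q}
(cQ)_j=\frac{c_{j-1}\<\nu_j,\nu_{j+1}\>+c_j\<\nu_{j+1},\nu_{j-1}\>+c_{j+1}\<\nu_{j-1},\nu_j\>}{\<\nu_{j-1},\nu_j\>\<\nu_j,\nu_{j+1}\>}.
\end{equation}
For $(Y,\alpha)\in\A$, we put $C(Y,\alpha):=\{c\mid cQ_\alpha\in Y\}\in\Gr(k+1,n)$. Passing from $C(Y,\alpha)$ to $Y$ is the shift by $2$ of~\cite{ABCGPT,ori1}.

\begin{definition}\label{dfn:frame}
A \emph{frame} is a $k\times n$ matrix $Z$ with columns $Z_j=(w_j,z_j)\in\R^{k-1}\times\C$ such that the real matrices $w$ and $u:=(w;\Re z;\Im z)$ have full rank, and all nonzero maximal minors of $w$ and $u$ have one common sign. It is \emph{positive} if none of these minors vanish. Their row spans are denoted $W\subset U$. Set $Z_{j+n}:=(-1)^kZ_j$, and for $X\in\Grtnn(k,n)$, let
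\[
\la_j:=\det\Big(\frac12\sum_{i=j-n}^{j-1}x_iZ_i^T\Big)\in\C.
\]
We say that $X$ is \emph{compatible} with $Z$ if $\<\la_j,\la_{j+1}\>>0$ for all $j$. In this case we put
\[
\Phi_Z(X):=\big(\Sh_W(X)\cdot\diag(|\la_1|,\dots,|\la_n|),\ \alpha\big),\qquad\alpha_j:=\tfrac1\pi\arg(\la_{j+1}/\la_j).
\]
\end{definition}

\begin{theorem}\label{thm:frame}
Let $Z$ be a positive frame. Then $\Phi_Z$ is defined exactly on the set of $X\in\Grtnn(k,n)$ without loops and coloops, and is a proper continuous surjection from this set to $\A$. For each $f$ without loops and coloops, we have the following.
\begin{enumerate}
\item[(i)] $\Phi_Z(\Pi_f^{>0})=\A_f$, and the projection of $\A_f$ to $\Delta_{k,n}^\circ$ is the relative interior of the positroid polytope of $f$.
\item[(ii)] If $X\in\Pi_f^{>0}$ and $\Phi_Z(X)=(Y,\alpha)$ then, up to positive rescaling and rotation of columns, $X$ is a shift of $C(Y,\alpha)$ with respect to a totally nonnegative plane. Thus the shift by $2$ factors as $C(Y,\alpha)\mapsto X\mapsto Y$.
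\end{enumerate}
\end{theorem}

For tiles, a closely related matching between the inequalities describing positroid polytopes and sign-flip conditions was found in~\cite{PSBW}. The new point in (i) is the map of cells lying above it.

If $X$ is used as its own frame then the shift becomes invertible, with no extra Euclidean factors. Let $\Grtnn^{\conn}(k,n)$ and $\A^{\conn}$ be the unions of $\Pi_f^{>0}$ and of $\A_f$ over all $f$ whose positroid is a connected matroid. These are the $f$ whose positroid polytope has full dimension.

\begin{theorem}\label{thm:homeo}
For $X\in\Grtnn^{\conn}(k,n)$, the subspace $X\cdot\diag(1,\dots,1,\I)$ is spanned by a frame $Z(X)$ compatible with $X$. The map $\Phi(X):=\Phi_{Z(X)}(X)$ is a homeomorphism
\[
\Phi:\Grtnn^{\conn}(k,n)\xrightarrow{\ \sim\ }\A^{\conn}
\]
taking $\Pi_f^{>0}$ onto $\A_f$.
\end{theorem}

Finally, let $n=2k$. Let $\X^{\rm Ising}\subseteq\Grtnn(k,2k)$ and $\X^{\rm elec}\subseteq\Grtnn(k-1,2k)$ be the spaces of~\cite{GP,Lam}, stratified by their intersections with positroid cells. We will see that $Y\mapsto(Y,(\frac12,\dots,\frac12))$ embeds $\X^{\rm elec}$ into $\A$.

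\begin{theorem}\label{thm:ising}
The map $\Phi$ restricts to a stratification-preserving homeomorphism
\[
\X^{\rm Ising}\cap\Grtnn^{\conn}(k,2k)\xrightarrow{\ \sim\ }\X^{\rm elec}\cap\A^{\conn}.
\]
For the cyclically symmetric positive frame $Z_0$, the map $\Phi_{Z_0}$ sends all of $\X^{\rm Ising}$ continuously into $\X^{\rm elec}$, taking cells into cells.
\end{theorem}

\begin{example}
Let $X\in\X^{\rm Ising}$ have columns $(c,-s)$, $(1,0)$, $(s,c)$, $(0,1)$, where $s,c>0$ and $s^2+c^2=1$. For the frame $Z(X)$, we find $g=(s,sc,c,1)$ and $\la=\frac{1+\I}2(1,\I s^2,-c^2,-\I)$. Thus all $\alpha_j=\frac12$, and $\Phi(X)$ is the point $(c^2:s^2:c^2:s^2)$, which describes a single resistor.
\end{example}

We do not know whether $\Phi_Z$ is injective for positive frames $Z$. If it is, then Theorems~\ref{thm:homeo} and~\ref{thm:ising} have analogs that include the disconnected cells.

\section{Background on positroid and critical cells}\label{sec:back}

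\subsection{Positroid cells}\label{sec:positroid}
We follow~\cite{Pos,KLS}. For $X\in\Gr(m,n)$ and $i_1<\dots<i_m<i_1+n$, the determinant of $x_I=(x_{i_1}|\cdots|x_{i_m})$ is the maximal minor indexed by the residues of $I$. Let $\rk_X[a,b]:=\dim\Span(x_a,\dots,x_b)$ and
\[
f_X(p):=\min\{q\ge p\mid\rk_X[p,q]=\rk_X[p+1,q]\}.
\]
Then $f_X$ is a bounded affine permutation, and $\Pi_f^{>0}:=\{X\in\Grtnn(m,n)\mid f_X=f\}$. An index $p$ is a loop if $f(p)=p$ and a coloop if $f(p)=p+n$. The cells $\Pi_f^{>0}$ form a regular CW complex~\cite{GKL3}. The top cell $\Grtp(m,n)$ is dense and is labeled by $f_{m,n}(p):=p+m$. It is both open and closed in $\{X\mid f_X=f_{m,n}\}$, which gives the following test.

\begin{lemma}\label{lemma:path}
If a connected family of subspaces $X$ with $f_X=f_{m,n}$ has one totally positive member, then all of its members are totally positive.
\end{lemma}

The \emph{cyclically symmetric point} $X^{(m)}$ is the real span of the sequences $\cos(\pi aj/n)$ and $\sin(\pi aj/n)$ for $a\in\{m-1,m-3,\dots,1-m\}$. It is totally positive; see~\cite{GKL}.

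Let $\alt$ change the sign of every other coordinate, and set $X^*:=\alt(X^\perp)$. The Pl\"ucker coordinates of $X^*$ are the complementary Pl\"ucker coordinates of $X$. The same holds over $\C$, using the bilinear pairing.

The \emph{positroid polytope} $\Gamma_f$ is the convex hull of the indicator vectors of the bases of $X\in\Pi_f^{>0}$. Inside the hyperplane $\sum_j\alpha_j=m$, it is cut out by the inequalities $\alpha_a+\dots+\alpha_b\le\rk_X[a,b]$ for cyclic intervals $[a,b]$; see~\cite{ARW}. The torus $T=\R_{>0}^n$ acts by rescaling columns. The moment map identifies $\overline{TX}$ with $\Gamma_f$, sending each point to the relative interior of its own positroid polytope, which is a face of $\Gamma_f$; see~\cite[Section~4.2]{Ful}.

\subsection{Critical cells}\label{sec:backcrit}
Let $\T_m$ be the $(m+1)$-dimensional space spanned by $\cos(at)$ and $\sin(at)$ for $a\in\{m,m-2,\dots,-m\}$. A nonzero element of $\T_m$ has at most $m$ zeros modulo $\pi$. Set $\theta_{j+n}:=\theta_j+\pi$. For loopless $f$, the $k$-element sets $I_j:=\{f(p)\mid p<j\le f(p)\}\subseteq[j,j+n)$ satisfy $j\in I_j$ and $I_{j+1}=(I_j\setminus\{j\})\cup\{f(j)\}$.

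By the boundary measurement formula~\cite[Section~1.5]{crit}, for generic $f$-admissible $\theta$, the point $\Meas_f(\theta)\in\Pi_f^{>0}$ has columns
\begin{equation}\label{eq:critx}
x_j=\prod_{q\in I_j\setminus\{j\}}\sin(t-\theta_q)\in\T_{k-1}\cong\R^k.
\end{equation}
Increasing tuples are admissible for every $f$, and are the only admissible tuples for $f_{k,n}$. We denote by $\widehat\Meas_{\fd}(\theta)$ the point with columns
\begin{equation}\label{eq:crity}
\eta_j=\sin(\theta_{f(j-1)}-\theta_j)\prod_{q\in I_j\setminus\{j,f(j-1)\}}\sin(t-\theta_q)\in\T_{k-2},
\end{equation}
where $\eta_j=0$ if $f(j-1)=j$. The product is~\eqref{eq:critx} for $\fd$, and the prefactor is the critical weight of the $j$-th boundary edge. For $f=f_{k,n}$, the closures of the two resulting cells are denoted $\Crit_{k,n}^{\ge0}$ and $\widehat\Crit{}_{k-1,n}^{\ge0}$.

An increasing $\theta$, taken modulo translation, is the same as a point of $\Delta_{2,n}^\circ$: record the side lengths of the polygon $(e^{2\I\theta_j})_j$, scaled to have perimeter $2$.

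\begin{theorem}[\cite{tnn}]\label{thm:tnn}
For $2\le m\le n-1$, the map $\Meas_{f_{m,n}}$ extends to a homeomorphism from the closed hypersimplex $\Delta_{2,n}$ to $\Crit_{m,n}^{\ge0}$.
\end{theorem}

\section{Shifting a pair of subspaces}\label{sec:R}
Here we prove Theorem~\ref{thm:R} and Corollary~\ref{cor:stable}. For later use, we note that the proof of the theorem is also valid for $k=n$.

Since $x_{j+n}w_{j+n}^T=-x_jw_j^T$, we have
\begin{equation}\label{eq:jump}
B_j-B_{j-1}=x_jw_j^T,\qquad B_{j+n}=-B_j,
\end{equation}
and these two relations determine the matrices $B_j$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
x'_{j+1}\cdot v=2^{1-k}\sum_{J\subseteq(j-n,j]}\det(x_J|v)\det(w_J).
\end{equation}
Taking $v=x_j$ and using~\eqref{eq:jump}, we get
\begin{equation}\label{eq:g}
x'_j\cdot x_j=x'_{j+1}\cdot x_j=g_j.
\end{equation}
Assume that the pair is nondegenerate. Then $B_{j-1}$ is injective and its image is $(x'_j)^\perp$. By~\eqref{eq:g}, this image contains $x_{j-1}/g_{j-1}-x_j/g_j$, so $y_j$ is well defined. We have $x'_{j+n}=(-1)^{k-1}x'_j$ and $y_{j+n}=(-1)^ky_j$. Row operations on $x$ and $w$ result in row operations on $x'$ and $y$.

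Define $(k-1)\times k$ matrices $L_j$ by
\begin{equation}\label{eq:L}
E_j:=\begin{pmatrix}L_j\\x_j'^{\,T}\end{pmatrix}=\big(B_{j-1}\,\big|\,x_j/g_j\big)^{-1}.
\end{equation}
Thus $\det E_j=1$, $L_jx_j=0$, $L_jB_{j-1}=L_jB_j=\mathrm{Id}$, and $L_{j+n}=-L_j$.

\begin{lemma}\label{lemma:square}
We have
\begin{equation}\label{eq:Ljump}
L_j-L_{j-1}=y_jx_j'^{\,T}.
\end{equation}
The pair $(x',y)$ has all $g_j$ equal to $1$. Applying $R$ to it gives the columns $(x_{j-1}/g_{j-1},\ g_{j-1}w_{j-1})$.
\end{lemma}
\begin{proof}
Both sides of~\eqref{eq:Ljump} vanish on the image of $B_{j-1}$, and both send $x_{j-1}/g_{j-1}$ to $y_j$. This proves~\eqref{eq:Ljump}. By~\eqref{eq:jump}, the matrices $L_j^T$ play the role of $B_j$ for the pair $(x',y)$. Its numbers $g_j$ are $\det(L_j^T|x'_j)=1$; in particular, $x'$ and $y$ have full rank.

Let $(x'',y'')$ be the image of $(x',y)$. By~\eqref{eq:L}, $\det(L_j^T|v)=v\cdot x_j/g_j$, so $x''_{j+1}=x_j/g_j$. Multiplying $L_j^Ty''_{j+1}=x'_j-x'_{j+1}$ by $B_j^T$, we get $y''_{j+1}=B_j^Tx'_j=g_jw_j$.
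\end{proof}

\begin{lemma}\label{lemma:rank}
For any nondegenerate pair, $f_Y=f_X^\downarrow$ and $f_{X'}=f_W+1$.
\end{lemma}
\begin{proof}
Let $a<b$. The image of $B_{b-1}-B_a$ lies in $\Span(x_{a+1},\dots,x_{b-1})$. Therefore
\[
B_ay_b\equiv-x_b/g_b\pmod{\Span(x_a,\dots,x_{b-1})}.
\]
By induction on $b$, the vectors $x_a,B_ay_{a+1},\dots,B_ay_b$ have the same span as $x_a,\dots,x_b$. Since $(B_a|x_a)$ is invertible, we get $\rk_Y[a+1,b]=\rk_X[a,b]-1$. This also holds for $a=b$, because $X$ is loopless. Hence $f_Y(p)=f_X(p-1)$.

Apply this to the pair $(X',Y)$. By Lemma~\ref{lemma:square}, we get $f_W(p-1)+1=f_{X'}(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
In view of the two lemmas, we only need to show that $X'$ and $Y$ are totally nonnegative. Totally positive pairs are nondegenerate by~\eqref{eq:Bg}, and they are dense among totally nonnegative pairs. By continuity, we may restrict to them. They form a connected family, so by Lemmas~\ref{lemma:path} and~\ref{lemma:rank}, it is enough to treat one of them.

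Take $(X^{(k)},X^{(k-1)})$. We may choose $x_{j+1}=\rho_kx_j$ and $w_{j+1}=\rho_{k-1}w_j$, where $\rho_m\in SO(m)$ has eigenvalues $e^{\I\pi a/n}$, $a\in\{m-1,m-3,\dots,1-m\}$. Then $B_{j+1}=\rho_kB_j\rho_{k-1}^T$, and hence $x'_{j+1}=\rho_kx'_j$ and $y_{j+1}=\rho_{k-1}y_j$. Since $x'$ and $y$ have full rank, $R$ fixes this pair.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
If $W$ is totally positive then a totally nonnegative pair $(X,W)$ is nondegenerate if and only if $X$ is loopless. Together with Theorem~\ref{thm:R} and the fact that $R$ commutes with rotation, this proves the first two claims. Similarly, if $X'$ is totally positive then $(X',Y)$ is nondegenerate if and only if $Y$ is coloopless.

Let $T$ act on pairs by $(x_j,w_j)\mapsto(t_jx_j,w_j/t_j)$. This preserves $B_j$ and $R$, and multiplies $g_j$ by $t_j$. So each orbit of nondegenerate totally nonnegative pairs contains exactly one balanced pair. Thus $R$ induces a homeomorphism
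\[
\big(\Grtnn^{\rm ll}(k,n)\times\Grtp(k-1,n)\big)/T\xrightarrow{\ \sim\ }\big(\Grtp(k,n)\times\Grtnn^{\rm cl}(k-1,n)\big)/T.
\]
The parameterization of the top cell by face weights~\cite{Pos} gives a birational $T$-equivariant homeomorphism $\Grtp(m,n)\cong(T/\R_{>0})\times\R_{>0}^{(m-1)(n-m-1)}$ for $1\le m\le n-1$. The result follows.
\end{proof}

\section{Critical varieties and interpolation}
This section contains the proof of Theorem~\ref{thm:crit}. Fix bases of $\T_{k-1}$ and $\T_{k-2}$.

\subsection{The plane $W_f(\theta)$}
Let $x_j$ be given by~\eqref{eq:critx}. For $r\in\T_{k-2}$, let $B_jr$ be the unique element of $\T_{k-1}$ which agrees with $r$ at the points $\theta_q$, $q\in I_{j+1}$. The two spaces have opposite parity under $t\mapsto t+\pi$, so $B_{j+n}=-B_j$. The difference $(B_j-B_{j-1})r$ vanishes at $\theta_q$ for $q\in I_j\setminus\{j\}$. It therefore equals $w_j(r)\,x_j$ for a linear form $w_j$. Thus~\eqref{eq:jump} holds, and we define $W_f(\theta)$ to be the row span of $w$.

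\begin{proof}[Proof of Theorem~\ref{thm:crit}(i)]
If $B_{j-1}r$ is a multiple of $x_j$ then $r$ has $k-1$ zeros modulo $\pi$, so $r=0$. Hence $g_j\neq0$, and in particular $w$ has full rank. If $f(j-1)=j$ then $x_{j-1}=x_j$. Otherwise, put $a:=\theta_j$ and $b:=\theta_{f(j-1)}$, and let $F$ be the product in~\eqref{eq:crity}. Then
\begin{equation}\label{eq:ab}
x_{j-1}=F\sin(t-a),\qquad x_j=F\sin(t-b),\qquad\eta_j=F\sin(b-a).
\end{equation}
In both cases, $x_{j-1}-x_j$ agrees with $\eta_j$ at $\theta_q$ for all $q\in I_j$. That is, $B_{j-1}\eta_j=x_{j-1}-x_j$. Pairing with $x'_j$, we see that all $g_j$ have a common value $g$, and then $y_j=\eta_j/g$. This proves the first claim.

Now let $\theta$ be increasing, and suppose first that $f=f_{k,n}$. If $r$ is killed by $w_j,\dots,w_{j+k-2}$ then $p:=B_{j-1}r$ agrees with $r$ at $\theta_j,\dots,\theta_{j+2k-2}$. These $2k-1$ points are distinct modulo $2\pi$, while $p-r$ is a trigonometric polynomial of degree at most $k-1$. Thus $p=r$, and $r=0$ by parity. Hence $f_W=f_{k-1,n}$. For $\theta_j=\pi j/n$, the form $w_{j+1}$ is obtained from $w_j$ by translating $t$ by $\pi/n$, so $W=X^{(k-1)}$. We conclude by Lemma~\ref{lemma:path}.

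For $f\neq f_{k,n}$, we induct on the length of $f$. Choose $j$ with $f(j)>f(j+1)$, and let $\tilde f$ be obtained by swapping these two values periodically. It is loopless and shorter than $f$. Modulo $n$, the only set that changes is $I_{j+1}$. The vectors $x_j,\tilde x_{j+1},x_{j+1}$ are a common factor times $\sin(t-\theta_q)$ for $q=j+1,f(j+1),f(j)$, respectively. Since $j+1<f(j+1)<f(j)<j+1+n$, we have $\tilde x_{j+1}=sx_j+s'x_{j+1}$ with $s,s'>0$. The matrix $B_{j+1}-B_{j-1}$ is the same for $f$ and $\tilde f$, so
\[
w_j=\tilde w_j+s\,\tilde w_{j+1},\qquad w_{j+1}=s'\,\tilde w_{j+1}.
\]
The other columns are unchanged, and this operation preserves total positivity.
\end{proof}

\subsection{Passing to the boundary}
Let $f=f_{k,n}$, and write $X(\theta):=\Meas_f(\theta)$ and $W(\theta):=W_f(\theta)$.

\begin{lemma}\label{lemma:compact}
The pairs $(X(\theta),W(\theta))$, for increasing $\theta$, lie in a compact set of totally nonnegative balanced pairs.
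\end{lemma}
\begin{proof}
Write $\|x\|$ for the largest absolute value of a maximal minor of $x$. Let $\beta:\T_{k-2}\otimes\C\to\T_{k-1}\otimes\C$ be multiplication by $e^{\I t}$. Compose $(B_{j-1}|x_j)$ and $(\beta|x_j)$ with evaluation at $\theta_q$, $q\in I_j$. The last column then has a single nonzero entry, and the rows of the remaining blocks differ by factors of modulus $1$. Hence $|g|=|\det(\beta|x_j)|$. This depends only on the modulus of the coefficient of $e^{-\I(k-1)t}$ in $x_j$, which is $2^{1-k}$. So $|g|$ does not depend on $\theta$.

By~\eqref{eq:ab}, $\beta\eta_j=e^{\I b}x_{j-1}-e^{\I a}x_j$. Therefore
\[
|g|\cdot|\det\eta_J|=|\det(\beta\eta_J|x_1)|\le2^{k-1}\|x\|
\]
for all $J$, so $\|y\|/\|x\|$ is bounded. Next, the terms of~\eqref{eq:CB} for $v=x_i$ agree up to sign with the terms of $g_i$, and the latter all have the same sign. Thus all entries of $x'^{\,T}x$ are at most $|g|$ in absolute value. Taking $k\times k$ minors, we see that $\|x'\|\cdot\|x\|$ is bounded.

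We have shown that $\|x'\|\cdot\|y\|$ is bounded, while all $g_j$ for $(x',y)$ equal $1$. So the pairs $(X',Y)$ lie in a compact set of totally nonnegative balanced pairs. It remains to apply the homeomorphism $R^{-1}$.
\end{proof}

\begin{lemma}\label{lemma:sigma}
The map $X(\theta)\mapsto\widehat\Meas_{\fd}(\theta)$ extends to a homeomorphism $\sigma:\Crit_{k,n}^{\ge0}\to\widehat\Crit{}_{k-1,n}^{\ge0}$.
\end{lemma}
\begin{proof}
We check the relevant case of the duality from~\cite{crit}. The sequence $F_j:=\prod_{q=j}^{j+k-2}\sin(t-\theta_q)/\sin(s-\theta_q)$ is $n$-periodic. Up to a sign independent of $j$, we have
\[
F_{j+1}-F_j=\frac{\sin(t-s)\,\eta_j(t)}{\prod_{q=j}^{j+k-1}\sin(s-\theta_q)}.
\]
Summing over a period, we get $\sum_{j=1}^n(-1)^j\eta_j(t)\prod_{q=j+k}^{j+n-1}\sin(s-\theta_q)=0$. Thus $\widehat\Meas_{\fd}(\theta)^*$ is a fixed rotation of $\Meas_{f_{n-k+1,n}}(\theta)$. Apply Theorem~\ref{thm:tnn} with $m=k$ and $m=n-k+1$.
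\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(ii)]
Identify $K:=\Crit_{k,n}^{\ge0}$ with the convex set $\Delta_{2,n}$. By the Tietze extension theorem, there is a retraction $\rho_0:\Grtnn(k,n)\to K$. Let $d(X)$ be the minimum of $1$ and the distance from $X$ to $K$. Set $\rho:=(1-d)\rho_0+d\cdot o$, where $o$ is the center of $K$. For $X\notin\partial K$, the point $\rho(X)$ is interior, so it equals $X(\theta)$ for an increasing $\theta$ with $\theta_1=0$. Put $W(X):=W(\theta)$ and $S(X):=\Sh_{W(X)}(X)$. For $X\in\partial K$, put $S(X):=\sigma(X)$.

By part (i), $S|_K=\sigma$, and $S$ is continuous away from $\partial K$. Let $X_m\notin\partial K$ converge to $X\in\partial K$; then $\rho(X_m)\to X$ as well. By Lemma~\ref{lemma:compact}, any subsequence has a further subsequence along which $W(X_m)\to W$, with $(X,W)$ balanced. Both
\[
S(X_m)=\Sh_{W(X_m)}(X_m)\quad\text{and}\quad\sigma(\rho(X_m))=\Sh_{W(X_m)}(\rho(X_m))
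\]
then converge to $\Sh_W(X)$. Hence $S(X_m)\to\sigma(X)=\Sh_W(X)$. This shows that $S$ is continuous and that it has the required form on $\partial K$ too. The claim about cells follows from Theorem~\ref{thm:R}.
\end{proof}

\section{The hypersimplex and the amplituhedron}

\subsection{The space $\A$}
The operator $Q=Q_\alpha$ is symmetric, and its kernel is $N:=\Span(\Re\nu,\Im\nu)$. Let $(Y,\alpha)\in\A$, and choose $P_j\in\C^{k-1}$ with $P_j-P_{j-1}=\nu_jy_j$. This sequence is $n$-periodic. The vectors $\gamma_j:=\<\nu_j,P_j\>=\<\nu_j,P_{j-1}\>\in\R^{k-1}$ satisfy $\gamma_{j+1}=\<\nu_{j+1},P_{j-1}\>-\<\nu_j,\nu_{j+1}\>y_j$. Substituting into~\eqref{eq:Q} gives $(\gamma Q)_j=-y_j$. Therefore
\begin{equation}\label{eq:C}
C:=C(Y,\alpha)\quad\text{has columns}\quad\big(\<\nu_j,P_j\>,\ \Im\nu_j,\ \Re\nu_j\big).
\end{equation}
Since $\nu_{a-1}$ and $\nu_a$ are independent over $\R$, the same relation shows that $\rk_C[a-1,b+1]=\rk_Y[a,b]+2$. Hence
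\begin{equation}\label{eq:fC}
f_Y(p)=f_C(p-1)-1.
\end{equation}

The positivity statement in the next lemma is due to Galashin~\cite[Section~3]{ori1}. We prove it using a flow modeled on~\cite{GKL}, since this also gives the other statements.

\begin{lemma}\label{lemma:A}
For $(Y,\alpha)\in\A$, the plane $C(Y,\alpha)$ is totally nonnegative. The stratum $\A_{f_{k,n}}$ is dense in $\A$ and is a connected manifold of dimension $k(n-k)$.
\end{lemma}
\begin{proof}
Let $m=k\pm1$. Acting as a derivation on $\Lambda^m\R^n$, the operator $Q$ is irreducible and has nonnegative off-diagonal entries. Hence
\begin{equation}\label{eq:flow}
\text{all $m\times m$ minors of $e^{\tau Q}$ are positive for $\tau>0$.}
\end{equation}
By the Perron--Frobenius theorem, the span $V_m$ of the top $m$ eigenvectors of $Q$ is well defined and totally positive, and $Ve^{\tau Q}\to V_m$ as $\tau\to\infty$ for each $V\in\Grtnn(m,n)$.

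The kernel of $Q_\alpha$ always has dimension $2$, so its signature is independent of $\alpha$. When all $\alpha_j=k/n$, the eigenvalues are positive multiples of $\cos(\pi a/n)-\cos(\pi k/n)$, where $-n<a\le n$ and $a\equiv k\pmod2$. Exactly $k-1$ of them are positive. Thus $V_{k+1}=V_{k-1}\oplus N=C(V_{k-1},\alpha)$ for all $\alpha$.

For $(Y,\alpha)\in\A$, the path $(Ye^{\tau Q},\alpha)$, $0<\tau\le\infty$, lies in $\A_{f_{k,n}}$ and ends on the continuous section $\alpha\mapsto(V_{k-1},\alpha)$. So this stratum is dense and connected. By~\eqref{eq:fC} and Lemma~\ref{lemma:path}, $C$ is totally positive along the path, and thus totally nonnegative at $\tau=0$. Finally, $\A_{f_{k,n}}$ is open in a $\Gr(k-1,n-2)$-bundle over $\Delta_{k,n}^\circ$, which has dimension $k(n-k)$.
\end{proof}

\subsection{From frames to $\A$}
Let $Z$ be a frame, and put $b_j:=\frac12\sum_{i=j-n+1}^jz_ix_i\in\C^k$. Then $\la_j=\det(B_{j-1}|b_{j-1})=x'_j\cdot b_{j-1}$. Note that $\Phi_Z$ depends only on the complex row span of $Z$.

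We will apply Section~\ref{sec:R} also to the pair $(U,X)$, whose matrices~\eqref{eq:Bg} are the transposes of $\tilde B_j:=(B_j|\Re b_j|\Im b_j)$. Let $h_j$ and $c_j$ denote the analogs of $g_j$ and $x'_j$ for this pair. Thus $c_j\cdot v$ is the determinant of $\tilde B_{j-1}$ with the row $v^T$ appended, and $h_j=c_j\cdot u_j$.

\begin{lemma}\label{lemma:frame}
We always have $\<\la_j,\la_{j+1}\>=g_jh_j$. If $(X,W)$ is nondegenerate then the $n$-periodic sequence $P_j:=L_jb_j$ satisfies
\begin{gather}
E_j\,(B_{j-1}|b_{j-1})=\begin{pmatrix}\mathrm{Id}&P_j\\0&\la_j\end{pmatrix},\qquad P_j-P_{j-1}=\la_jy_j,\label{eq:P}\\
c_j=\big(-\<\la_j,P_j\>,\ -\Im\la_j,\ \Re\la_j\big).\label{eq:c}
\end{gather}
\end{lemma}
\begin{proof}
The first identity is polynomial in $x$ and $Z$, so we may assume nondegeneracy throughout. Since $L_jx_j=0$, we have $P_j=L_jb_{j-1}$. Thus~\eqref{eq:P} follows from~\eqref{eq:L} and~\eqref{eq:Ljump}. As $\det E_j=1$, we get
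\[
c_j\cdot v=\<\la_j,\ v''-v'\cdot P_j\>\qquad\text{for }v=(v',v'')\in\R^{k-1}\times\C.
\]
This is~\eqref{eq:c}, and it gives $h_j=\<\la_j,z_j-w_j\cdot P_j\>$. The matrix $E_j(B_j|b_j)$ is obtained from the one in~\eqref{eq:P} by adding $g_j(w_j^T,z_j)$ to its last row. Taking determinants, we find $\la_{j+1}=\la_j+g_j(z_j-w_j\cdot P_j)$. The first identity follows.
\end{proof}

In particular, if $X$ is compatible with $Z$ then both $(X,W)$ and $(U,X)$ are nondegenerate, so $\Phi_Z(X)$ is defined. Summing~\eqref{eq:P} over a period gives
\begin{equation}\label{eq:orth}
\sum_{j=1}^n(x'_j\cdot b_{j-1})\,y_j=\sum_{j=1}^n\la_jy_j=0.
\end{equation}
No assumption on the row $z$ was used in deriving~\eqref{eq:orth}.

\begin{proposition}\label{prop:moment}
Let $Z$ be a positive frame. Then $\la_j\neq0$ for all $X\in\Grtnn(k,n)$, and $\alpha$ is a continuous map $\Grtnn(k,n)\to\Delta_{k,n}$. It sends each $T$-orbit in $\Pi_f^{>0}$ onto the relative interior of $\Gamma_f$. The point $X$ is compatible with $Z$ if and only if it has no loops and coloops.
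\end{proposition}
\begin{proof}
By~\eqref{eq:Bg}, $g_jh_j\ge0$, with equality exactly when $j$ is a loop or a coloop. This proves the last claim. For $a<b<a+n$, let $X_t$ be obtained by multiplying the columns with indices in $[a,b)$ modulo $n$ by $t$. Then
\[
p(t):=\la_b(X_t)=2^{-k}\sum_{I\subseteq[b-n,b)}t^{|I\cap[a,b)|}\det(x_I)\det(Z_I),\qquad\la_a(X_t)=p(-t).
\]
In particular, $\la_{j+1}=\la_j$ if $j$ is a loop and $\la_{j+1}=-\la_j$ if $j$ is a coloop. So the $\la_j$ can vanish only if $X$ is a coordinate subspace. In that case they are nonzero multiples of some $\det(Z_I)$. This minor is nonzero because $w_I$ has rank $k-1$ and $u_I$ has rank $k$.

Thus $\alpha_j\in[0,1]$ is continuous, and at a coordinate subspace, $\alpha$ is the indicator vector of the unique basis. The sum $\sum_j\alpha_j$ is an integer, so it equals $k$ everywhere.

Let $r_0\le r_1$ be the extreme values of $|I\cap[a,b)|$ over the bases $I$ of $X$. Let $\varphi(t)$ be the value of $\alpha_a+\dots+\alpha_{b-1}$ at $X_t$. As $t\to0$ or $t\to\infty$, the point $X_t$ tends to a limit $X_0$ or $X_\infty$ in $\Grtnn(k,n)$. The coefficients of $t^{r_0}$ and $t^{r_1}$ in $p$ are the values of $\la_b$ at these limits, so they are nonzero. On $\overline{TX_0}$ we have $\la_a=\pm\la_b$, so $\alpha_a+\dots+\alpha_{b-1}$ is a constant integer there. Evaluating it at a coordinate subspace gives $\varphi(0)=r_0$. Similarly, $\varphi(\infty)=r_1$.

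The polynomial $q(t):=p(t)/t^{r_0}$ has degree $r_1-r_0$ and no real roots. For a continuous branch of its argument,
\[
\pi\varphi(t)=\pi r_0+\arg q(t)-\arg q(-t).
\]
So $\arg q$ increases by $\pi\deg q$ along the real line, and all roots of $q$ lie in the upper half-plane. If $r_0<r_1$ then $\arg q$ is strictly increasing, whence $r_0<\varphi(1)<r_1$. If $r_0=r_1$ then $\varphi(1)=r_0$. This shows that $\alpha(X)$ lies in the relative interior of $\Gamma_f$.

Identifying $\overline{TX}$ with $\Gamma_f$, we see that $\alpha$ maps each open face of $\Gamma_f$ to itself. By the linear homotopy to the identity, it has degree one, and so it is surjective.
\end{proof}

\begin{corollary}\label{cor:lands}
Let $X\in\Pi_f^{>0}$ be compatible with a frame $Z$. Then $(Y,\alpha):=\Phi_Z(X)$ belongs to $\A_f$, the plane $C(Y,\alpha)$ has columns $c_j/|\la_j|$, and the conclusion of Theorem~\ref{thm:frame}(ii) holds.
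\end{corollary}
\begin{proof}
By~\eqref{eq:flow}, $Z$ is a limit of positive frames $Ze^{\tau Q}$, so $\sum_j\alpha_j=k$. We may take $\nu_j=\la_j/|\la_j|$. Then $\Phi_Z(X)\in\A_f$ by~\eqref{eq:orth} and Theorem~\ref{thm:R}. The second claim follows from~\eqref{eq:C}, \eqref{eq:P} and~\eqref{eq:c}. It says that $C(Y,\alpha)$ is a rescaling of the first component of $R(U,X)$. By Lemma~\ref{lemma:square}, the shift of that component with respect to the second one has columns $h_{j-1}x_{j-1}$.
\end{proof}

\section{Inverting the shift}
We first prove Theorem~\ref{thm:homeo}, and then use it to finish the proof of Theorem~\ref{thm:frame}.

\subsection{The frame $Z(X)$}
Let $e$ be the last basis vector of $\R^k$, and choose a matrix $x$ for $X\in\Grtnn^{\conn}(k,n)$ with $x_n=e$. Put $Z(X):=x\cdot\diag(1,\dots,1,\I)$. The only minors of $w$ and $u$ that can be nonzero are $\Delta_J(w)=\Delta_{J\cup\{n\}}(x)$ and $\Delta_{I\cup\{n\}}(u)=\Delta_I(x)$, where $n\notin I,J$. So $Z(X)$ is a frame. For $j<n$, we get
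\begin{equation}\label{eq:self}
g_j=2h_j=2^{1-k}\sum_{J\not\ni j,n}\Delta_{J\cup\{j\}}(x)\,\Delta_{J\cup\{n\}}(x).
\end{equation}
This is positive exactly when $j$ and $n$ lie in a common circuit, which holds for all $j<n$ exactly when the matroid is connected. Also $g_n,h_n>0$, since $n$ is neither a loop nor a coloop. Thus $X$ is compatible with $Z(X)$. By Corollary~\ref{cor:lands}, $\Phi$ is a continuous map sending $\Pi_f^{>0}$ into $\A_f$.

For $0\le j\le n-1$, we have $(B_j|b_j)=A_j-\frac\I2ee^T$, where
\[
A_j:=\frac12\Big(\sum_{1\le i\le j}x_ix_i^T-\sum_{j<i<n}x_ix_i^T\Big).
\]
These matrices are symmetric, and $A_{n-1}=-A_0$ is positive definite. We draw three consequences.

First, $\la_{n+1}=\bar\la_n$ and $\Re\la_n>0$. Second, after adding a combination of the other rows of $x$ to its last row, we may assume that $A_0e\in\R e$. Since $L_0e=0$, this gives $P_0=0$. Third, by symmetry, $x'_{j+1}=\operatorname{adj}(A_j)e$, while expanding a bordered determinant gives $c_{j+1}=(\frac12\operatorname{adj}(A_j)e,\ \det A_j)$. Comparing with~\eqref{eq:c}, we obtain
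\begin{equation}\label{eq:xprime}
x'_j=-2\big(\<\la_j,P_j\>,\ \Im\la_j\big)\qquad\text{for }j\in[n].
\end{equation}
So the component $X'$ of $R(X,W)$, which the shift forgets, can be read off from $\Phi(X)$.

\subsection{Reconstruction}
Let $(Y,\alpha)\in\A$ be arbitrary, and let $\tilde y$ be a matrix for $Y$. Normalize $\nu$ by $\nu_n=e^{-\I\pi\alpha_n/2}$. For $j\in[n]$, define
\[
\tilde P_j:=\sum_{i=1}^j\nu_i\tilde y_i,\quad
\tilde x'_j:=-2\big(\<\nu_j,\tilde P_j\>,\Im\nu_j\big),\quad
\tilde L_j:=\frac12\Big(\sum_{i=1}^j\tilde y_i\tilde x_i'^{\,T}-\sum_{i=j+1}^n\tilde y_i\tilde x_i'^{\,T}\Big),
\]
and let $\tilde E_j$ be $\tilde L_j$ with the row $\tilde x_j'^{\,T}$ appended. These depend continuously on $(\tilde y,\alpha)$.

Suppose that $(Y,\alpha)=\Phi(X)$. Applying $G\in GL_{k-1}(\R)$ to the first $k-1$ rows of $x$ preserves our normalizations, multiplies $\la_j$ by $(\det G)^2$, and applies $(G^T)^{-1}$ to $|\la_j|y_j$. So we may choose $x$ such that $\tilde y_j=|\la_j|y_j$. Then $\nu_j=\la_j/|\la_j|$, $\tilde P_j=P_j$, $\tilde x'_j=x'_j/|\la_j|$ and $\tilde L_j=L_j$, by~\eqref{eq:P}, \eqref{eq:xprime} and~\eqref{eq:Ljump}. Dividing the last row of~\eqref{eq:P} by $|\la_j|$, we get
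\begin{equation}\label{eq:inverse}
\tilde E_j\,\big(A_{j-1}-\tfrac\I2ee^T\big)=\begin{pmatrix}\mathrm{Id}&\tilde P_j\\0&\nu_j\end{pmatrix}\qquad\text{for }j\in[n].
\end{equation}

\begin{lemma}\label{lemma:invertible}
The matrices $\tilde E_j$ are invertible for every $(Y,\alpha)\in\A^{\conn}$.
\end{lemma}
\begin{proof}
Let $(Y,\alpha)\in\A_f$ and $C:=C(Y,\alpha)$. Since $\tilde P_n=0$ and $\nu_{n+1}=\bar\nu_n$, the sum of the columns $n$ and $n+1$ in~\eqref{eq:C} is a nonzero multiple of the last basis vector. Deleting the last row gives $-\tilde x'/2$. Hence, up to a common nonzero factor,
\[
\Delta_I(\tilde x')=\Delta_{I\cup\{n\}}(C)+\Delta_{I\cup\{1\}}(C),
\]
where a term with a repeated index is zero. By Lemma~\ref{lemma:A} and~\eqref{eq:fC}, the row span of $\tilde x'$ is totally nonnegative and its matroid depends only on $f$.

Now $\det\tilde E_j$ is the number $g_j$ for the pair $(\tilde x',\tilde y)$. The sum~\eqref{eq:Bg} for it has no cancellation, so whether it vanishes depends only on $f$. By~\eqref{eq:inverse}, it does not vanish at $\Phi(X)$ for $X\in\Pi_f^{>0}$.
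\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Equation~\eqref{eq:inverse} recovers $A_0,\dots,A_{n-1}$ from $\Phi(X)$. For $j<n$, the relation $x_jx_j^T=A_j-A_{j-1}$ recovers $x_j$ up to sign, and the sign is fixed by $\det(B_j|x_j)=g_j>0$. So $\Phi$ is injective.

Next, suppose that $\Phi(X_m)\to(Y,\alpha)\in\A^{\conn}$. Choose converging matrices $\tilde y$, and matrices for $X_m$ as above. By Lemma~\ref{lemma:invertible} and~\eqref{eq:inverse}, the matrices $A_j$ converge. Along a subsequence, the matrices of $X_m$ therefore converge to a matrix $x$. The numbers $\la_j=\nu_j/\det\tilde E_j$ have nonzero limits, and the limiting angles $\pi\alpha_j$ lie in $(0,\pi)$. Thus $g_jh_j>0$ for $x$. By~\eqref{eq:self}, $x$ has full rank and a connected matroid. This shows that $\Phi$ is proper, so it is a closed embedding into $\A^{\conn}$.

The image of $\Grtp(k,n)$ is closed in $\A_{f_{k,n}}$. By Lemma~\ref{lemma:A} and invariance of domain, it is also open, and so it is the whole stratum. Since this stratum is dense, $\Phi$ is surjective.
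\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
By Proposition~\ref{prop:moment}, the domain of $\Phi_Z$ is the preimage of $\Delta_{k,n}^\circ$ under a continuous map $\alpha$ on a compact space. So $\Phi_Z$ is proper. In view of that proposition and Corollary~\ref{cor:lands}, only surjectivity remains. Since the image is closed, it suffices to show that it contains $\A_{f_{k,n}}$.

The map $F:=\Phi^{-1}\circ\Phi_Z$ is a proper self-map of $\Grtnn^{\conn}(k,n)$ which preserves each cell. We claim that its degree on the top cell is odd. Let $\Pi_0$ be the cell in which $[k+1]$ is a circuit and the columns $k+1,\dots,n$ are parallel. Its matroid is connected, and it is a single $T$-orbit. On $\Pi_0$, the smooth map $\alpha$ has degree one, so a regular value has an odd number of preimages. Since $\alpha$ factors through $F$, these preimages form a union of fibers of $F|_{\Pi_0}$, and $F|_{\Pi_0}$ is injective near each of them. One of these fibers has odd size. Thus $F$ has odd degree on $\Pi_0$.

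Choose a saturated chain of cells from $\Pi_0$ to the top cell. All of them have connected matroids. If $\Pi$ is a facet of $\Pi'$ then, by regularity, $\Pi\cup\Pi'$ is a manifold with boundary $\Pi$. A proper self-map of this manifold preserving $\Pi$ and $\Pi'$ has the same degree modulo $2$ on both. This proves the claim, and so $F$ maps the top cell onto itself.
\end{proof}

\section{Ising and electrical networks}
Let $n=2k$. By~\cite{GP}, we have $\X^{\rm Ising}=\{X\in\Grtnn(k,2k)\mid X^*=X\}$. By the main theorem of~\cite{CGS}, $\X^{\rm elec}$ consists of those $Y\in\Grtnn(k-1,2k)$ for which $Y^*$ is isotropic with respect to
\[
\Omega(c,c'):=\sum_{j=1}^n(-1)^{j-1}(c_jc'_{j+1}-c_{j+1}c'_j),\qquad\text{where }c_{n+1}=(-1)^kc_1,\ c'_{n+1}=(-1)^kc'_1.
\]
For $\alpha=(\frac12,\dots,\frac12)$, we have $(cQ)_j=c_{j-1}+c_{j+1}$ and $\Omega(c,c')=\pm\alt(c)\cdot(c'Q)$. So $Y^*$ is isotropic if and only if $Y^*Q\subseteq Y$. By a dimension count, this means that $(Y,\alpha)\in\A$ and $C(Y,\alpha)=Y^*$. Thus $\X^{\rm elec}$ is identified with the set of points of $\A$ fixed by
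\[
(Y,\alpha)\mapsto(Y,\alpha)^*:=\big(C(Y,\alpha)^*,\ (1-\alpha_j)_{j\in[n]}\big).
\]

\begin{lemma}\label{lemma:dual}
Let $Z$ and $\dot Z$ be frames such that the row span of $\dot Z$ is the complex conjugate of $Z^*$. If $X$ is compatible with $Z$ then $X^*$ is compatible with $\dot Z$, and $\Phi_{\dot Z}(X^*)=\Phi_Z(X)^*$.
\end{lemma}
\begin{proof}
We mark the data for $(X^*,\dot Z)$ with dots. Since $W\otimes\C=Z\cap\bar Z$ and $U\otimes\C=Z+\bar Z$, we have $\dot W=U^*$. For $1\le j\le n+1$, let $D_j$ be the diagonal matrix with entries $1$ in positions $i<j$ and $-1$ elsewhere. Then $(B_{j-1}|b_{j-1})=\frac12xD_jZ^T$. By the Cauchy--Binet formula, $\dot\la_j$ equals $(-1)^j\bar\la_j$ up to a common nonzero factor. This proves compatibility and gives $\dot\alpha_j=1-\alpha_j$.

For $j\in[n]$, consider the row vectors $s_j:=\dot x_j'^{\,T}\dot x\in X^*$ and $t_j:=c_j^Tu\in U$. Up to scale, $s_j$ is the only vector of $X^*$ satisfying $s_jD_j\perp\dot W$. Similarly, $t_jD_j\perp X$. It follows that $\alt(t_j)D_j\in X^*$ and $\alt(t_j)\perp\dot W$. Hence
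\[
s_jD_j=\kappa_j\alt(t_j)\qquad\text{for some }\kappa_j\neq0.
\]
By~\eqref{eq:g}, the $j$-th entries of $s_j$ and $s_{j+1}$ both equal $\dot g_j$, and those of $t_j$ and $t_{j+1}$ both equal $h_j$. Since $D_j$ and $D_{j+1}$ differ in position $j$, we get $\kappa_{j+1}=-\kappa_j$.

Equation~\eqref{eq:orth} for $(X^*,\dot W)$ holds for every row $z$, which means that $\sum_j\dot y_js_jD_j=0$. Therefore $\sum_j(-1)^j\dot y_jc_j^T=0$. This relation is unchanged when $\dot y_j$ is multiplied by $|\dot\la_j|$ and $c_j$ is divided by $|\la_j|$. The two row spans have complementary dimensions, so the result follows from Corollary~\ref{cor:lands}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
The frames $Z(X)$ and $Z(X^*)$ satisfy the hypothesis of Lemma~\ref{lemma:dual}, so $\Phi(X^*)=\Phi(X)^*$. By Theorem~\ref{thm:homeo}, $\Phi$ identifies the two fixed point sets. This is the first claim.

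Let $Z_0$ be the frame with $W=X^{(k-1)}$ and $z_j=e^{\pm\I\pi kj/n}$, so that $U=X^{(k+1)}$. The sign is chosen so that the minors of $w$ and $u$ have the same sign. The row span of $Z_0$ is spanned by the sequences $e^{\pm\I\pi aj/n}$ for $a\in\{k,k-2,\dots,2-k\}$. For $n=2k$, it coincides with the conjugate of $Z_0^*$. A point with $X^*=X$ has no loops or coloops, since $*$ interchanges them. So $\Phi_{Z_0}$ is defined on $\X^{\rm Ising}$, and Lemma~\ref{lemma:dual} gives the second claim.
\end{proof}

\end{document}
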